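# A ribbon 2-knot with no $\pi_1$-injective spanning solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth ribbon 2-knot in $S^4$ which bounds no $\pi_1$-injective 3-manifold, orientable or not. This answers a question of Karimi, Kim, Kindred, Miller and Naylor, and settles in the smooth category the existence problem for minimal Seifert manifolds of 2-knots. The obstruction depends only on the knot group. We also show that any finitely generated subgroup of the commutator subgroup of a ribbon knot group is carried by all Seifert solids of a suitable ribbon 2-knot.

## Introduction

By the loop theorem, every knot in $S^3$ bounds a Seifert surface whose fundamental group injects into the knot group. A Seifert manifold with this property, in any dimension, is said to be *minimal*. We show that a smooth 2-knot in $S^4$ need not have a minimal Seifert manifold, and that allowing non-orientable manifolds does not help.

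For knots of dimension $m\geq 3$, the existence problem was solved by Silver. He found 3-knots with no minimal Seifert manifold [Si1]. He then proved that an $m$-knot with $m\geq3$ has one if and only if its group is an HNN extension with finitely presented base [Si2]. Maeda [Ma] gave examples of knotted surfaces of positive genus in $S^4$ with no minimal Seifert manifold. The case of 2-spheres in $S^4$ is recorded as open by Howie [Ho].

Hillman obtained locally flat 2-knots with no minimal Seifert manifold by topological surgery, see [Hi1, Chapter 17] and [BH]. That method does not provide smooth knots. Nor are these examples detected by their group $\mathbb Z/3\rtimes\mathbb Z$, which is also the group of a fibered 2-knot. Recently Karimi, Kim, Kindred, Miller and Naylor asked whether every 2-knot has a $\pi_1$-injective spanning solid [KKKMN, Question 7.9].

Our main theorem gives a negative answer already for ribbon knots. Consider the group
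$$\Pi=\langle\, s,a,b,y,c\ :\ sas^{-1}=a^2,\ \ aba^{-1}=b^2,\ \ y^3=s^3v,\ \ zcz^{-1}=c^2\,\rangle$$
where $u=bsb^{-1}$, $v=usu^{-1}$, and $z=yv^{-1}$. We prove that $\Pi$ is the group of a ribbon 2-knot $K\subset S^4$. We then prove that for any compact connected 3-manifold $V\subset S^4$ bounded by $K$, the image of $\pi_1(V)$ in $\Pi$ contains a Baumslag–Solitar group $BS(1,n)$ with $n\geq 2$. No 3-manifold group contains such a subgroup, so $V$ is not $\pi_1$-injective.

The group $\Pi$ is an HNN extension with finitely presented base, so Silver's criterion fails for smooth 2-knots. Our theorem also strengthens a result of Yoshikawa [Yo], who found a ribbon knot group which is not an HNN extension of a free group of finite rank. For $\Pi$, even the associated subgroups of an HNN decomposition cannot be free.

The proof is a study of the tree dual to $V$. The main point is that adjoining a cube root of a suitable element preserves the class of ribbon knot groups and forces the axes of two prescribed meridians to be close in this tree.

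## 1 Spanning solids and trees

**1.1 Spanning solids.** We work in the smooth category. A *surface-knot* is a closed connected oriented surface $F\subset S^4$. It is a *2-knot* if $F$ is a sphere. Set $\pi(F)=\pi_1(S^4\setminus F)$ and let $\varphi:\pi(F)\to\mathbb Z$ be the linking number with $F$.

A *spanning solid* of $F$ is a compact connected 3-manifold $V\subset S^4$ with $\partial V=F$. An orientable spanning solid is a *Seifert solid*. Denote by $\pi_V\subset \pi(F)$ the image of the inclusion homomorphism
$$\pi_1(V)=\pi_1(V\setminus F)\to\pi(F).$$
This subgroup is defined up to conjugation. We call $V$ *$\pi_1$-injective* if this homomorphism is injective.

**1.2 Admissible and graded trees.** All trees are simplicial, with edges of length 1. For a group $G$, a *$G$-tree* is a tree on which $G$ acts by simplicial automorphisms. Inversions of edges are allowed, and the stabilizer of an edge is understood setwise.

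Suppose that $G$ is endowed with an epimorphism $\varphi:G\to\mathbb Z$. A $G$-tree is *admissible* if no $g\in G$ with odd $\varphi(g)$ fixes a vertex. A $G$-tree is *graded* if there are an integer $\lambda\neq0$ and an integer-valued function $h$ on the set of vertices such that
$$h(gp)=h(p)+\lambda\,\varphi(g)$$
for all $g\in G$ and all vertices $p$.

The next lemma is the standard construction of a dual tree. It makes no injectivity assumption on $V$.

**1.3 Lemma.** *For any spanning solid $V$ of a surface-knot $F$, there is an admissible $\pi(F)$-tree whose edge stabilizers are the conjugates of $\pi_V$. If $V$ is orientable, then this tree is graded.*

*Proof.* Let $M$ be the universal covering of $S^4\setminus F$ and let $W\subset M$ be the preimage of $V\setminus F$. Each component of $W$ is a hypersurface without boundary and a closed subset of $M$. Since $M$ is simply connected, a generic loop meets each component an even number of times. Hence each component is two-sided and separates $M$.

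Let $T$ be the graph whose vertices are the components of $M\setminus W$ and whose edges are the components of $W$. It is connected and every edge separates it, so it is a tree. The group $\pi(F)$ acts on $T$ by deck transformations. The stabilizers of the components of $W$ are the conjugates of $\pi_V$.

A generic path from a point $p\in M\setminus W$ to $gp$ projects to a loop having linking number $\varphi(g)$ with $F$. The number of its crossings with $W$ is therefore congruent to $\varphi(g)$ modulo 2. If $\varphi(g)$ is odd, then $g$ moves every vertex of $T$ by an odd distance. So $T$ is admissible.

If $V$ is orientable, orient it so that $\partial V=F$. Define $h$ on a component of $M\setminus W$ as the algebraic intersection number with $W$ of a path leading to this component from a fixed base point. Then $h(gp)=h(p)+\varphi(g)$. $\square$

**1.4 Baumslag–Solitar subgroups.** For $n\geq2$, set
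$$BS(1,n)=\langle g,x: gxg^{-1}=x^n\rangle=\mathbb Z[1/n]\rtimes\mathbb Z .$$
We say that a group is *expanding* if it contains elements $g,x$ such that $x$ has infinite order and $gxg^{-1}=x^n$ for some $n\geq 2$. Such $g,x$ generate a copy of $BS(1,n)$, because every non-trivial normal subgroup of $BS(1,n)$ meets $\mathbb Z[1/n]$ non-trivially.

We shall use the following known theorem, see [Sh]: if elements $g,x$ of the fundamental group of an orientable 3-manifold satisfy $gx^kg^{-1}=x^l$ with non-zero integers $k,l$, then either $x$ has finite order or $k=\pm l$.

It follows that *the fundamental group of a compact 3-manifold is never expanding*. Indeed, if $gxg^{-1}=x^n$, then $g^2$ and $x^2$ lie in the fundamental group of an orientable covering of degree at most 2, and $g^2x^2g^{-2}=(x^2)^{n^2}$. In particular, a spanning solid $V$ with expanding $\pi_V$ is not $\pi_1$-injective.

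## 2 Ribbon groups

**2.1 Ribbon pairs.** A *ribbon pair* $(G,t)$ consists of a group $G$ and an element $t\in G$ such that $G$ has a presentation
$$\langle\, t,x_1,\dots,x_n\ :\ x_i=w_i\,t\,w_i^{-1},\ \ i=1,\dots,n\,\rangle \tag{2.a}$$
where $n\geq 0$ and the $w_i$ are arbitrary words in the generators. The abelianization of $G$ is then an epimorphism $\varphi:G\to\mathbb Z$, which we normalize by $\varphi(t)=1$.

Every ribbon pair is formed by the group and a meridian of a smooth ribbon 2-knot in $S^4$, and conversely, see [Ya]. To obtain the knot, take a trivial link of $n+1$ two-spheres with meridians $t,x_1,\dots,x_n$. Then join the first sphere to the others by tubes along arcs reading the words $w_i$. The same construction gives a ribbon $m$-knot with group $G$ for every $m\geq2$.

**2.2 Lemma.** *Let $G=\langle t,g_1,\dots,g_n : g_i=P_i,\ i=1,\dots,n\rangle$. Suppose that each $P_i$ is a product of words $w\,e^{\pm1}w^{-1}$, where $e\in\{t,g_1,\dots,g_{i-1}\}$ and $w$ is an arbitrary word in all the generators. Then $(G,t)$ is a ribbon pair.*

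*Proof.* For $i=2,\dots,n$ in turn, replace each middle letter $e=g_j$ in $P_i$ by the word $P_j$, which has already been modified since $j<i$. This does not change the group. We can thus assume that
$$P_i=\prod_k w_{ik}\,t^{\varepsilon_{ik}}\,w_{ik}^{-1},\qquad \varepsilon_{ik}=\pm1 .$$
Add generators $x_{ik}$ and relations $x_{ik}=w_{ik}tw_{ik}^{-1}$. The old relations become $g_i=\prod_k x_{ik}^{\varepsilon_{ik}}$. Using them to eliminate $g_1,\dots,g_n$, we obtain a presentation of type (2.a). $\square$

**2.3 Lemma.** *Let $(G,s)$ be a ribbon pair with abelianization $\varphi$.*

*(i) Let $z\in G$ have infinite order and let $G_z=\langle G,c: zcz^{-1}=c^2\rangle$. Then $G$ embeds in $G_z$, the element $c$ has infinite order, and $(G_z,s)$ is a ribbon pair. Its abelianization extends $\varphi$.*

*(ii) Let $v\in G$ be conjugate to $s$ and let $G^v=\langle G,y: y^3=s^3v\rangle$. Then $G$ embeds in $G^v$, and $(G^v,ys^{-1})$ is a ribbon pair. Its abelianization extends $3\varphi$ and takes the value $4$ on $y$.*

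*Proof.* Fix a presentation of $G$ of type (2.a) with generators $s,x_1,\dots,x_n$.

(i) The group $G_z$ is the free product of $G$ and $BS(1,2)$ amalgamated along the infinite cyclic group $\langle z\rangle$. So both factors embed. The new relation can be written as $c=z\cdot cz^{-1}c^{-1}$, where $z$ is a word in $s,x_1,\dots,x_n$. Hence Lemma 2.2 applies to the sequence of generators $s,x_1,\dots,x_n,c$. The abelianization sends $s$ to 1 and therefore extends $\varphi$.

(ii) The element $s^3v$ has infinite order since $\varphi(s^3v)=4$. So $G^v$ is an amalgamated product of $G$ and $\langle y\rangle=\mathbb Z$, and $G$ embeds. Write $v=usu^{-1}$, where $u$ is a word in the generators of $G$. Replace the generator $y$ by $t=ys^{-1}$. The new relation becomes $usu^{-1}=s^{-3}(ts)^3$, that is,
$$s=u^{-1}\,(s^{-3}ts^{3})\,(s^{-2}ts^{2})\,(s^{-1}ts)\,u .$$
The right-hand side is a product of three conjugates of $t$. Hence Lemma 2.2 applies to the sequence of generators $t,s,x_1,\dots,x_n$. The same formula shows that the abelianization sends $s$ to 3 and $y=ts$ to 4. $\square$

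**2.4 The group $\Pi$.** Start from the ribbon pair $(\langle s\rangle,s)$. Two applications of Lemma 2.3(i) give a ribbon pair $(\Gamma,s)$ with
$$\Gamma=\langle\, s,a,b\ :\ sas^{-1}=a^2,\ aba^{-1}=b^2\,\rangle .$$
Set $u=bsb^{-1}$ and $v=usu^{-1}$, and form the group $\Gamma^v=\langle\Gamma,y:y^3=s^3v\rangle$. Its abelianization sends $z=yv^{-1}$ to $4-3=1$, so $z$ has infinite order. Set
$$\Pi=(\Gamma^v)_z=\langle\,\Gamma^v,c\ :\ zcz^{-1}=c^2\,\rangle .$$
This is the group presented in the introduction. By Lemma 2.3, $(\Pi,ys^{-1})$ is a ribbon pair, and the elements $a,b,c\in\Pi$ have infinite order. The abelianization $\varphi:\Pi\to\mathbb Z$ satisfies
$$\varphi(s)=3,\qquad \varphi(z)=1. \tag{2.b}$$
We fix a ribbon 2-knot $K\subset S^4$ with group $\Pi$ and meridian $ys^{-1}$.

## 3 Main theorem

**3.1 Theorem.** *Every admissible $\Pi$-tree has an edge with expanding stabilizer. Consequently, the ribbon 2-knot $K$ has no $\pi_1$-injective spanning solid, orientable or not.*

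The first assertion is proved in Sect. 4. The second follows from the first by Lemma 1.3 and Sect. 1.4.

**3.2 Corollary.** *For any surface-knot $F$, the connected sum $K\# F$ has no $\pi_1$-injective spanning solid.*

Indeed, $\pi(K\#F)$ is the free product of $\Pi$ and $\pi(F)$ amalgamated along the meridians. It contains $\Pi$, and the linking number restricts to $\varphi$ on $\Pi$. The tree associated with a spanning solid $V$ of $K\#F$ is therefore an admissible $\Pi$-tree. By Theorem 3.1, the group $\pi_V$ is expanding.

Letting $F$ run over ribbon 2-knots with distinct Alexander polynomials, we obtain infinitely many ribbon 2-knots with no $\pi_1$-injective spanning solid.

**3.3 Corollary.** *The group $\Pi$ is an HNN extension with finitely presented base. However, it has no HNN decomposition whose associated subgroups embed in the fundamental group of a compact 3-manifold.*

*Proof.* A finitely presented group mapping onto $\mathbb Z$ is an HNN extension with finitely generated base and associated subgroups [BS]. So for the first claim it suffices to show that $\Pi$ is coherent, i.e., that all its finitely generated subgroups are finitely presented. The group $BS(1,2)$ is coherent, since its finitely generated subgroups are cyclic or isomorphic to $BS(1,2^k)$. Coherence is preserved under amalgamated products along cyclic subgroups [KS]. Hence $\Pi$ is coherent.

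Any HNN decomposition of $\Pi$ gives an epimorphism $\Pi\to\mathbb Z$ vanishing on the base. This epimorphism equals $\pm\varphi$, so the Bass–Serre tree of the decomposition is admissible. By Theorem 3.1, the associated subgroups are expanding. It remains to apply Sect. 1.4. $\square$

By [Si2], every $m$-knot with $m\geq3$ and group $\Pi$ has a minimal Seifert manifold. By Corollary 3.3, no 2-knot with this group has one, even in the locally flat category.

For Seifert solids, the same method lets us prescribe the subgroup which is forced into $\pi_V$.

**3.4 Theorem.** *Let $G$ be the group of a ribbon 2-knot and let $H$ be a finitely generated subgroup of $[G,G]$. Then there are a ribbon 2-knot $K'$ and an embedding $G\subset\pi(K')$ such that for every Seifert solid $V$ of $K'$, the group $\pi_V$ contains a conjugate of $H$. The group $\pi(K')$ is obtained from $G$ by finitely many extensions as in Lemma 2.3(ii).*

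Theorem 3.4 is proved in Sect. 5.

**3.5 Example.** In the orientable case, a torus can play the role of the Baumslag–Solitar group. Let $G$ be the group of a Whitehead double of the trefoil. By Lemma 2.2 applied to a Wirtinger presentation, $G$ is the group of a ribbon 2-knot. The companion torus gives a subgroup $H\cong\mathbb Z^2$. It lies in $[G,G]$ because the pattern has winding number zero. Let $K'$ be the knot provided by Theorem 3.4. Its group has cohomological dimension 2, since it is obtained from $G$ by amalgamations with $\mathbb Z$ along $\mathbb Z$.

Suppose that $K'$ has a $\pi_1$-injective Seifert solid $V$. Then $\pi_1(V)$ is the fundamental group of a closed orientable 3-manifold and has cohomological dimension at most 2. By the prime decomposition and the sphere theorem, it is free. But it contains $\mathbb Z^2$. Thus $K'$ has no minimal Seifert manifold.

**3.6 Remark.** We do not know whether every 2-knot group is an HNN extension with finitely presented base, see [Hi2]. By Corollary 3.3, the obstruction used here is of a different kind.

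## 4 Proof of Theorem 3.1

**4.1 Preliminaries on trees.** We recall a few standard facts, see [Se], [CM]. Let $g$ be an automorphism of a tree $T$, and let $\ell(g)$ be the minimal distance by which $g$ moves a point of $T$.

If $\ell(g)=0$, then $g$ is *elliptic*. Its fixed points form a non-empty convex set, denoted $A_g$. If $\ell(g)>0$, then $g$ is *hyperbolic*. In this case $\ell(g)$ is an integer and $g$ has a unique invariant line $A_g$, the *axis*, which it translates by $\ell(g)$.

In both cases, the midpoint of the segment $[p,gp]$ lies in $A_g$ for every $p\in T$. For any automorphism $f$ and any integer $k$,
$$A_{fgf^{-1}}=fA_g,\qquad \ell(fgf^{-1})=\ell(g),\qquad \ell(g^k)=|k|\,\ell(g).$$
A hyperbolic automorphism and its positive powers have the same axis and translate it in the same direction.

Let $u$ be hyperbolic and let $L\subset T$ be a line. Denote by $|L\cap A_u|$ the length of $L\cap A_u$, taken to be zero if this set is empty. Then
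$$\operatorname{dist}(L,uL)\ \geq\ \ell(u)-|L\cap A_u| . \tag{4.a}$$
To see this, we can assume that $|L\cap A_u|$ is finite. The nearest point projection $T\to A_u$ does not increase distances and commutes with $u$. It maps $L$ onto a segment of length $|L\cap A_u|$, possibly a point. It therefore maps $uL$ onto the translate of this segment by $\ell(u)$. This gives (4.a).

**4.2 Lemma.** *Let $g,x$ be automorphisms of a tree such that $gxg^{-1}=x^2$.*

*(i) If $g$ is elliptic, then $g$ and $x$ have a common fixed point.*

*(ii) If $g$ is hyperbolic, then any compact subset of $A_g$ is fixed pointwise by a positive power of $x$.*

*Proof.* We have $\ell(x)=2\ell(x)$, so $x$ is elliptic. Since $gA_x=A_{x^2}\supset A_x$, we have $g^{-1}A_x\subset A_x$. Pick $p\in A_x$. The segment $[g^{-1}p,p]$ lies in $A_x$, and its midpoint $q$ lies in $A_g$. This proves (i).

If $g$ is hyperbolic, then $A_x$ contains all the points $g^{-k}q$ with $k\geq0$. Hence it contains the ray $R\subset A_g$ spanned by them. The element $x^{2^k}=g^kxg^{-k}$ fixes the ray $g^kR$ pointwise. As $k$ grows, these rays exhaust $A_g$. This proves (ii). $\square$

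The next lemma explains the role of the cube root.

**4.3 Lemma.** *Let $s,v$ be hyperbolic automorphisms of a tree with $\ell(s)=\ell(v)=\ell$. Let $y$ be an automorphism such that $y^3=s^3v$. If $\operatorname{dist}(A_s,A_v)\geq \ell/4$, then $yv^{-1}$ is elliptic.*

*Proof.* Let $[\alpha,\beta]$ be the shortest segment connecting $A_s$ to $A_v$, with $\alpha\in A_s$ and $\beta\in A_v$. Let $d>0$ be its length.

We first recall the description of the axis of $w=s^3v$, cf. [CM]. Consider the path with consecutive vertices
$$v^{-1}\alpha,\quad v^{-1}\beta,\quad \beta,\quad \alpha,\quad s^3\alpha,\quad s^3\beta .$$
Its five segments have lengths $d,\ \ell,\ d,\ 3\ell,\ d$. The second segment lies on $A_v$, and each of its two neighbours meets $A_v$ only in an endpoint. The fourth segment lies on $A_s$, and each of its two neighbours meets $A_s$ only in an endpoint. So the path has no backtracking.

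The automorphism $w$ maps the first segment onto the last one, preserving the direction. Therefore the translates of this path by the powers of $w$ form a line, which $w$ translates by $4\ell+2d$. Thus $w$ is hyperbolic and this line is $A_w$.

Identify $A_w$ isometrically with $\mathbb R$ so that $\beta=0$ and $\alpha=d$. Then $v^{-1}\beta=-\ell$ and $v^{-1}\alpha=-\ell-d$. Hence
$$v^{-1}(r)=-\ell-r\qquad\text{for } 0\leq r\leq d .$$
Since $y^3=w$, the automorphism $y$ acts on $A_w$ by $r\mapsto r+(4\ell+2d)/3$. Thus
$$yv^{-1}(r)=\frac{\ell+2d}{3}-r\qquad\text{for } 0\leq r\leq d .$$
The assumption $d\geq\ell/4$ implies that $r_0=(\ell+2d)/6$ lies in $[0,d]$. So $yv^{-1}$ fixes $r_0$. $\square$

**4.4 Proof of Theorem 3.1.** Let $T$ be an admissible $\Pi$-tree. Suppose that no edge of $T$ has an expanding stabilizer.

**Claim 1.** *The elements $s$ and $z$ are hyperbolic.*

Granting this, set $L=A_s$ and $\ell=\ell(s)$.

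**Claim 2.** *The lines $L$ and $bL$ have no common edge.*

These two claims lead to a contradiction. The element $u=bsb^{-1}$ is hyperbolic, with axis $bL$ and $\ell(u)=\ell$. The element $v=usu^{-1}$ is hyperbolic, with axis $uL$ and $\ell(v)=\ell$. By (4.a) and Claim 2,
$$\operatorname{dist}(A_s,A_v)=\operatorname{dist}(L,uL)\geq \ell-|L\cap bL|=\ell .$$
Since $y^3=s^3v$, Lemma 4.3 shows that $z=yv^{-1}$ is elliptic. This contradicts Claim 1. It remains to establish the claims.

*Proof of Claim 1.* Suppose that $s$ is elliptic. Since $sas^{-1}=a^2$, Lemma 4.2(i) gives a point fixed by both $s$ and $a$. This point is not a vertex, because $T$ is admissible and $\varphi(s)$ is odd by (2.b). So it lies in the interior of an edge, whose stabilizer then contains $s$ and $a$. As $a$ has infinite order, this stabilizer is expanding, contrary to our assumption.

The same argument applies to $z$, since $zcz^{-1}=c^2$, the number $\varphi(z)$ is odd, and $c$ has infinite order.

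*Proof of Claim 2.* Suppose that an edge $e$ lies in $L\cap bL$. Then both $e$ and $b^{-1}e$ lie in $L$. By Lemma 4.2(ii), there is $N\geq1$ such that $a^N$ fixes both these edges. The stabilizer of $e$ therefore contains $a^N$ and $ba^Nb^{-1}$. Hence it contains
$$x=a^N\,(ba^Nb^{-1})^{-1}=(a^Nba^{-N})\,b^{-1}=b^{2^N-1}.$$
The element $x$ has infinite order, and $a^Nxa^{-N}=x^{2^N}$. Thus the stabilizer of $e$ is expanding, contrary to our assumption. $\square$

## 5 Proof of Theorem 3.4

**5.1 Lemma.** *Let $(G,s)$ be a ribbon pair and let $g\in[G,G]$. Set $u=gs^2g^{-1}$ and $v=usu^{-1}$. Then $g$ is elliptic in every graded $G^v$-tree.*

*Proof.* Let $T$ be a graded $G^v$-tree with function $h$, and let $\varphi$ be the abelianization of $G^v$. The square of an elliptic element fixes a vertex, so $\varphi$ vanishes on all elliptic elements. By Lemma 2.3(ii), $\varphi(s)=3$ and $\varphi(yv^{-1})=1$. Hence $s$ and $yv^{-1}$ are hyperbolic.

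Set $L=A_s$ and $\ell=\ell(s)$. We have $A_v=uL$, so Lemma 4.3 gives $\operatorname{dist}(L,uL)<\ell/4$. Since $A_u=gL$ and $\ell(u)=2\ell$, inequality (4.a) implies that $|L\cap gL|>\ell$. So there is a segment $J\subset L$ of length $\ell$, with endpoints at vertices, such that $gJ\subset L$. We show that $g$ fixes $J$ pointwise.

Identify the vertices of $L$ with consecutive integers so that $s$ acts by $i\mapsto i+\ell$. There is an integer $\mu\neq0$ such that
$$h(i+\ell)=h(i)+\mu\qquad\text{for all } i .$$
Write $J=[j,j+\ell]$. The element $g$ preserves $h$ because $\varphi(g)=0$. If $g:J\to L$ reversed the direction, then comparing the values of $h$ at the endpoints would give $\mu=-\mu$. Therefore $g$ acts on $J$ by $i\mapsto i+r$ for some integer $r$.

Set $S(i)=h(i)+h(i+1)+\dots+h(i+\ell-1)$. Then $S(i+1)=S(i)+\mu$ for all $i$, so $S(j+r)=S(j)+r\mu$. On the other hand, $S(j+r)=S(j)$ since $g$ preserves $h$. Hence $r=0$. $\square$

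**5.2 Proof of Theorem 3.4.** Choose $s\in G$ so that $(G,s)$ is a ribbon pair. Let $\widehat H\subset[G,G]$ be the subgroup generated by $H$ and $sHs^{-1}$, and choose a finite set of generators of $\widehat H$. Let $g_1,\dots,g_k$ be a list consisting of these generators and all their pairwise products.

We define ribbon pairs $(G_i,s_i)$ for $i=0,\dots,k$, starting from $(G_0,s_0)=(G,s)$. The pair $(G_i,s_i)$ is obtained from $(G_{i-1},s_{i-1})$ by Lemma 2.3(ii), with $v$ determined by $g_i\in[G_{i-1},G_{i-1}]$ as in Lemma 5.1. Then
$$G=G_0\subset G_1\subset\dots\subset G_k .$$
Let $K'$ be a ribbon 2-knot with group $G_k$ and meridian $s_k$.

Let $V$ be a Seifert solid of $K'$, and let $T$ be the graded $G_k$-tree provided by Lemma 1.3. The abelianization of $G_k$ restricts on $G_i$ to $3^{k-i}$ times the abelianization of $G_i$. So $T$ is a graded $G_i$-tree for every $i$. By Lemma 5.1, all the elements $g_1,\dots,g_k$ are elliptic in $T$.

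By Serre's lemma [Se, I.6.5], a group acting on a tree has a fixed point provided it has a finite set of generators which are elliptic together with all their pairwise products. (To avoid inversions, one passes to the barycentric subdivision.) Thus $\widehat H$ fixes a point $p\in T$. Then $H$ fixes both $p$ and $s^{-1}p$. These points are distinct, because $s$ has non-zero image under the abelianization and is therefore hyperbolic.

So $H$ fixes a non-degenerate segment pointwise, and hence stabilizes an edge of $T$. By Lemma 1.3, the stabilizer of this edge is conjugate to $\pi_V$. $\square$
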